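\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\Tr}{\mathcal{T}}
\newcommand{\Lang}{\mathscr{L}}
\newcommand{\orb}[1]{\overline{\mathcal{O}(#1)}}
\newcommand{\tile}[4]{#1\xrightarrow{#2\,|\,#3}#4}
\newcommand{\lm}{\mathtt{m}}
\newcommand{\lp}{\mathtt{p}}
\newcommand{\la}{\mathtt{a}}
\newcommand{\lb}{\mathtt{b}}

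\title{A short proof of the characterization of isolated points\\ in the space of $\Z^d$-shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
S.~Gangloff and A.~N\'u\~nez~\cite{GN} characterized the isolated points of the space of $\Z^d$-shifts in terms of their maximal subsystems. We give a proof of this theorem which takes one paragraph in each direction and uses neither limits nor compactness. Its only tool is the usual approximation by shifts of finite type, applied at a single scale to a shift and to all its subsystems. The same tool gives their criterion for isolation among transitive shifts. We also reprove that the Cantor-Bendixson rank of the space is infinite for $d\ge2$, with seventeen Wang tiles in place of Furstenberg's $\times2\times3$ theorem.
\end{abstract}

\vspace{1cm}

What does a typical dynamical system look like? In the sense of Baire category, this question goes back to Oxtoby and Ulam~\cite{OU} in 1941. For homeomorphisms of the Cantor set, Kechris and Rosendal~\cite{KR} answered it in 2007 by showing that a single conjugacy class is residual. For shifts, the natural setting is the space $\Sh^d$ of all $\Z^d$-shifts with the Hausdorff metric. In 2023, Pavlov and Schmieding~\cite{PS} described the isolated points of $\Sh^1$ and showed that they are dense, so that they decide which properties are generic.

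In 2024, Gangloff and N\'u\~nez~\cite{GN} described the isolated points in every dimension. Following them, call a subsystem \textit{maximal} if it is maximal for inclusion among the proper subsystems, and call a proper subsystem an \textit{outcast} if no maximal subsystem contains it. Their main theorem reads as follows.

\begin{thmx}[\cite{GN}]\label{thm:A}
Let $d\ge1$. The isolated points of $\Sh^d$ are exactly the shifts of finite type with finitely many maximal subsystems and without outcasts.
\end{thmx}

The original proof passes through about a dozen auxiliary statements. Most of them serve to show that the three conditions are necessary. For each condition that may fail, a different sequence converging to the shift is built: one by forbidding more and more patterns, one from the complements of the maximal subsystems, and one by repeatedly enlarging an outcast. The same authors have since extended the characterization to dual algebraic coframes~\cite{GN26}, within an axiomatic theory based on the convergence of monotone nets.

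The purpose of this text is to show that none of these sequences is needed. Let $Y^{[n]}$ be the largest shift with the same blocks of radius $n$ as $Y$. If $X$ is isolated at scale $n$, then
\[
Y\subseteq Y^{[n]}\subsetneq X^{[n]}=X\qquad\text{for every proper subsystem $Y$ of $X$,}
\]
and $Y^{[n]}$ takes finitely many values. All three conditions can be read off this line.

The ingredients are not new. The approximation $X^{[n]}$ is classical, and it is the standard way to see that isolated shifts are of finite type. Doucha~\cite[Section~2]{Doucha} observed that a shift is isolated exactly when it is of finite type and, on some finite window, no proper subsystem has the same patterns. Earlier, Cornulier, Guyot and Pitsch~\cite[Section~2]{CGP} proved the analogue of Theorem~\ref{thm:A} for marked groups. They treat finite presentation and minimal normal subgroups separately, and find the latter among the normal closures of finitely many elements. We borrow from them the idea of locating the extremal objects in a finite family. Here that family comes from applying the approximation to the subsystems as well, so that one construction proves the whole theorem.\bigskip

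The proof of Theorem~\ref{thm:A} uses only Sections~\ref{section.shifts} and~\ref{section.isolated}. In the rest of the text we treat the two other principal results of~\cite{GN}. The first concerns the subspace $\Tr^d$ of transitive shifts, and follows from the same approximation.

\begin{thmx}[\cite{GN}]\label{thm:B}
Let $X$ be a transitive shift which is minimal or has exactly one maximal subsystem. Then $X$ is isolated in $\Tr^d$ if and only if it has non-empty interior in some shift of finite type $Z\supseteq X$. In particular, it is isolated in $\Tr^d$ when it is of finite type.
\end{thmx}

\begin{thmx}[\cite{GN}]\label{thm:C}
When $d\ge2$, the space $\Sh^d$ has infinite Cantor-Bendixson rank.
\end{thmx}

In~\cite{GN}, Theorem~\ref{thm:C} is obtained from disjoint copies of a coding of the $\times2\times3$ system, whose subsystems are controlled by a theorem of Furstenberg~\cite{Furstenberg}. We keep the idea of taking disjoint copies, and replace this system by a counter which can be analyzed by hand. Like an earlier construction of Salo and T\"orm\"a~\cite{ST}, it is a shift of finite type with an infinite descending chain of orbit closures.\bigskip

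Section~\ref{section.background} fixes the definitions. Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C} are proved in Sections~\ref{section.isolated}, \ref{section.transitive} and~\ref{section.rank} respectively, and Section~\ref{section.questions} raises a question. No proof depends on a result from the works cited.

\section{Background}\label{section.background}

\subsection{Shifts}\label{section.shifts}

\subsubsection{Basic definitions}

An \textit{alphabet} is a finite set $\A\subset\Z$; other finite sets are allowed after renaming their elements. The group $\Z^d$ acts on the \textit{configurations} $x\in\A^{\Z^d}$ by $\sigma^{\mathbf u}(x)_{\mathbf v}=x_{\mathbf u+\mathbf v}$, and $\mathcal O(x)$ denotes the orbit of $x$. A \textit{shift} is a non-empty closed invariant subset of some $\A^{\Z^d}$. A \textit{subsystem} of a shift $X$ is a shift contained in $X$, and it is \textit{proper} if it differs from $X$. A shift is \textit{minimal} if it has no proper subsystem, and \textit{transitive} if it has a dense orbit.

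A \textit{pattern} is a map from a finite subset of $\Z^d$, its \textit{support}, to an alphabet. It \textit{appears} in $x$ if it is a restriction of some $\sigma^{\mathbf u}(x)$. A shift is of \textit{finite type} if it consists of the configurations of some $\A^{\Z^d}$ which avoid a finite list of forbidden patterns. The \textit{$n$-blocks} of $x$ are the patterns with support $\B_n:=\{-n,\dots,n\}^d$ which appear in it. We write $\Lang_n(X)$ for the finite set of $n$-blocks of the configurations of $X$.

\subsubsection{The space $\Sh^d$}

The distance between two distinct configurations is $\delta(x,y):=2^{-\min\{\|\mathbf u\|_\infty\,:\,x_{\mathbf u}\ne y_{\mathbf u}\}}$. The set $\Sh^d$ of all shifts, over all alphabets, carries the Hausdorff metric
\[
\delta_H(X,Y):=\max\Big(\sup_{x\in X}\inf_{y\in Y}\delta(x,y),\ \sup_{y\in Y}\inf_{x\in X}\delta(x,y)\Big).
\]
We have $\delta(x,y)\le2^{-n-1}$ when $x$ and $y$ agree on $\B_n$, and $\delta(x,y)\ge2^{-n}$ otherwise. Hence
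\begin{equation}\label{eq.metric}
\delta_H(X,Y)<2^{-n}\iff\Lang_n(X)=\Lang_n(Y).
\end{equation}

\subsection{Constructions}

The following material is needed only in Section~\ref{section.rank}.

\paragraph{Wang tiles}
We write $\tile{s}{\alpha}{\beta}{t}$ for the square tile with the \textit{states} $s$ and $t$ on its left and right sides, and the \textit{letters} $\alpha$ and $\beta$ on its bottom and top sides. In a \textit{tiling} of $\Z^2$, adjacent tiles agree on their common side, which is a condition of finite type. As in Kari's work~\cite{Kari}, we view a row as a bi-infinite path in the graph of states, which transforms its bottom word into its top word.

\paragraph{Balanced ternary expansions}
Every $3$-adic integer has a unique expansion $\sum_{k\ge0}z_k3^k$ with \textit{digits} $z_k\in\{-1,0,1\}$. Its first $N$ digits depend only on its residue modulo $3^N$. The ordinary integers are those with finitely many non-zero digits, and $w(i)$ denotes the number of non-zero digits of $i\in\Z$.

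\section{Characterization of isolated shifts}\label{section.isolated}

We first record what the definitions say about the approximation by shifts of finite type, and then prove Theorem~\ref{thm:A}.

\subsection{Approximation by shifts of finite type}

\begin{definition}
For a shift $X$ and $n\ge0$, let $X^{[n]}$ be the set of configurations all of whose $n$-blocks belong to $\Lang_n(X)$.
\end{definition}

\begin{lemma}\label{lemma.approx}
Let $X$ and $Y$ be shifts.
\begin{enumerate}
\item[(a)] $X^{[n]}$ is a shift of finite type which contains $X$ and has the same $n$-blocks as $X$.
\item[(b)] If $\Lang_n(Y)\subseteq\Lang_n(X)$, then $Y\subseteq Y^{[n]}\subseteq X^{[n]}$.
\item[(c)] If $X$ is of finite type, then $X^{[n]}=X$ for all large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $X\subseteq\A^{\Z^d}$, then $X^{[n]}$ is obtained from $\A^{\Z^d}$ by forbidding the finite set $\A^{\B_n}\setminus\Lang_n(X)$. The rest of (a), and (b), restate the definition. For (c), take $n$ such that $\B_n$ contains the supports of the forbidden patterns defining $X$. If one of them appeared in a configuration of $X^{[n]}$, it would lie within an $n$-block, and so would appear in a configuration of $X$.
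\end{proof}

\subsection{Proof of the characterization}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By~\eqref{eq.metric}, a shift $X$ is isolated if and only if, for some $n$, no other shift has the same $n$-blocks.

$(\Rightarrow)$ Fix such an $n$. The shift $X^{[n]}$ has the same $n$-blocks as $X$, so $X=X^{[n]}$ is of finite type. A proper subsystem $Y$ has strictly fewer $n$-blocks than $X$, hence so does $Y^{[n]}$, and
\[
Y\subseteq Y^{[n]}\subsetneq X^{[n]}=X.
\]
These proper subsystems $Y^{[n]}$ form a finite family, since each is determined by a subset of $\Lang_n(X)$. A maximal subsystem $Y$ must equal $Y^{[n]}$, so there are finitely many. Moreover, every proper subsystem lies in a maximal member $M$ of the family. Such an $M$ is a maximal subsystem, because $M\subseteq Y\subsetneq X$ gives $M\subseteq Y\subseteq Y^{[n]}=M$. Thus there is no outcast.

$(\Leftarrow)$ There are finitely many maximal subsystems, each at positive distance from $X$. We can therefore choose $n$ such that $X^{[n]}=X$ and $\Lang_n(M)\subsetneq\Lang_n(X)$ for every maximal subsystem $M$. Let $Y$ be a shift with the same $n$-blocks as $X$. Then $Y\subseteq X^{[n]}=X$, and $Y$ has too many $n$-blocks to lie in a maximal subsystem. As there is no outcast, $Y=X$.
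\end{proof}

\begin{remark}
The argument also gives the exact scale of isolation: $X$ is alone in its open ball of radius $2^{-n}$ if and only if it has no outcast, $X^{[n]}=X$, and $M^{[n]}=M$ for every maximal subsystem $M$. It applies unchanged to shifts over any countable group, with $(\B_n)$ an increasing sequence of finite sets which contain the identity and exhaust the group.
\end{remark}

\section{Isolated points among transitive shifts}\label{section.transitive}

In this section we apply Lemma~\ref{lemma.approx} to the space $\Tr^d$. Note that $X$ has non-empty interior in $Z$ exactly when $Z\setminus X$ is not dense in $Z$, which is how the condition is phrased in~\cite{GN}.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Write $X=\orb{x}$. Let $M$ be the maximal subsystem of $X$, or the empty set if $X$ is minimal. The orbit of $x$ avoids $M$.

$(\Rightarrow)$ Choose $n$ such that no other transitive shift has the same $n$-blocks as $X$. The configurations of $Z:=X^{[n]}$ in which every element of $\Lang_n(X)$ appears form an open subset of $Z$ containing $x$. The orbit closure of any of them has the same $n$-blocks as $X$, and so equals $X$. This open set is therefore contained in $X$.

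$(\Leftarrow)$ Let $U\subseteq X$ be non-empty and open in $Z$. It meets the orbit of $x$, so the open set $U\setminus M$ is not empty. Choose $n$ and $p\in\Lang_n(X)$ such that $Z^{[n]}=Z$ and every $z\in Z$ with $z|_{\B_n}=p$ lies in $U\setminus M$. Let $Y=\orb{y}$ have the same $n$-blocks as $X$. Then $y\in Z^{[n]}=Z$ and $p$ appears in $y$, so $y\in X\setminus M$. Thus $M\cup Y$ is a subsystem of $X$ strictly larger than $M$, which forces $M\cup Y=X$. Since $x\notin M$, we get $x\in Y$ and $Y=X$.
\end{proof}

\section{The Cantor-Bendixson rank of $\Sh^d$ when $d\ge2$}\label{section.rank}

For a topological space $E$, set $E^{(0)}:=E$ and let $E^{(k+1)}$ be the set of non-isolated points of $E^{(k)}$. The Cantor-Bendixson rank of $E$ is infinite when $E^{(k+1)}\ne E^{(k)}$ for all $k\in\N$. We construct an open subset of $\Sh^2$ which consists of a convergent sequence and its limit, and then take its powers.

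\subsection{A ternary counter}

We write the digits $-1$, $0$, $1$ as $\lm$, $\la\lb$, $\lp$ respectively, with the least significant digit on the left. The point is that a zero occupies two cells. Besides these four \textit{digit letters} we use two \textit{margin letters}, the \textit{wall} $\#$ and the \textit{blank} $\square$. Let $C$ be the set of tilings by the following tiles:
{\small
\[
\begin{array}{llllll}
\text{margin:}&\tile{W}{\#}{\#}{W}&\tile{W}{\#}{\#}{L}&\tile{L}{\square}{\square}{L}\\[4pt]
\text{carry A:}&\tile{L}{\square}{\lm}{A}&\tile{A}{\lp}{\lm}{A}&\tile{A}{\lp}{\la}{A'}&\tile{L}{\square}{\la}{A'}&\tile{A'}{\lm}{\lb}{R}\\[4pt]
\text{carry B:}&\tile{L}{\lp}{\square}{B}&\tile{B}{\lp}{\lm}{B}&\tile{B}{\la}{\lm}{B'}&\tile{L}{\la}{\square}{B'}&\tile{B'}{\lb}{\lp}{R}\\[4pt]
\text{copy:}&\tile{R}{\lm}{\lm}{R}&\tile{R}{\lp}{\lp}{R}&\tile{R}{\la}{\la}{R'}&\tile{R'}{\lb}{\lb}{R}
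\end{array}
\]
}
From left to right, a row consists of margin tiles, then carry tiles of one type, then copy tiles; some of these parts may be absent. A carry leading from $L$ to $R$ performs one of the rewritings
\begin{equation}\label{eq.rules}
\square\,\lp^k\,\lm\ \longmapsto\ \lm^k\,\la\lb,\qquad\qquad
\lp^k\,\la\lb\ \longmapsto\ \square\,\lm^k\,\lp\qquad\qquad(k\ge0).
\end{equation}
Both add $1$ to the number written. The first loses one blank and one non-zero digit, and the second gains one of each.

The bottom word of a row contains a digit letter if and only if its top word does, and likewise for margin letters. Every tiling is therefore of one of three kinds.

\begin{itemize}
\item[(i)] \textit{Only margin letters occur.} All rows are equal. The tiling is all wall, all blank, or a translate of the tiling $x_\infty$ with wall in the columns of index at most $0$ and blanks elsewhere.

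\item[(ii)] \textit{Only digit letters occur.} A row without carry copies its bottom word, and is determined by it. In any other row the carry is infinite to the left, where it turns $\cdots\lp\lp\lp$ into $\cdots\lm\lm\lm$. So at most one row has a carry, and such a row determines the tiling.

\item[(iii)] \textit{Both occur in every row.} We call such a tiling a \textit{counter}. Each bottom word consists of margin letters followed by the expansion of a $3$-adic integer, the \textit{value} of the row. The value increases by $1$ from each row to the next. A row of value $1+3+9+\cdots$ has an infinite carry, and there is at most one such row. Every other row applies~\eqref{eq.rules}, and is determined by its bottom word as well as by its top word.
\end{itemize}

\subsection{Subsystems of the counter shift}

In what follows, the blanks of a row are counted in its bottom word.

\begin{notation}
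For $n\ge0$, let $x_n$ be the counter whose wall ends in column $0$ and whose row $i$ has value $i$ and $n+w(i)$ blanks, for every $i\in\Z$. Set
\[
Y_n:=\orb{x_n},\qquad Y_\infty:=C\setminus\bigcup_{0\le k<\infty}\mathcal O(x_k).
\]
\end{notation}

The tiling $x_n$ exists: the first rewriting in~\eqref{eq.rules} needs a blank, but it is applied only when $w(i)\ge1$.

\begin{lemma}\label{lemma.wall}
Every counter with a wall is a translate of some $x_n$. For integers $k,n\ge0$, we have $x_k\in Y_n$ if and only if $k\ge n$.
\end{lemma}

\begin{proof}
In a counter with a wall, consider a row with value $z$ and $h$ blanks. Suppose that $j$ of the first $N$ digits of $z$ are non-zero. Replacing them by zeros changes $z$ by an integer, and so gives the value of some row. Counting from the lower of these two rows to the upper one alters only the first $N$ digits, so it uses only the rewritings~\eqref{eq.rules}. The new row therefore has $h-j$ blanks, and $j\le h$. As $N$ is arbitrary, $z$ is an integer. So there is a row of value $0$, and if it has $n$ blanks the counter is a translate of $x_n$.

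For $|i|<3^r/2$, the integers $i$ and $3^r+i$ have the same first $r$ digits, and $w(3^r+i)=w(i)+1$. Hence $\sigma^{(0,3^r)}(x_n)\to x_{n+1}$ as $r\to\infty$, and by induction $x_k\in Y_n$ for $k\ge n$. For $k<n$, the word $\#\,\square^k\la$ appears in $x_k$ and not in $x_n$.
\end{proof}

\begin{lemma}\label{lemma.nowall}
If $x$ is a counter without wall, then $\orb{x}$ contains every tiling without wall.
\end{lemma}

\begin{proof}
A finite path which avoids $W$ extends to a path from $L$ to $R$. The bottom word of the latter consists of blanks followed by $N$ digits, not all equal to $1$. By~\eqref{eq.rules}, this path occurs in every row of $x$ whose value begins with these digits. Such rows exist, since the values of $x$ run through all residues modulo $3^N$.

Now let $y$ be a tiling without wall. If it has an infinite carry, translate it so that this carry lies in row $0$. By the previous paragraph and compactness, some $y'\in\orb{x}$ has the same row $0$ as $y$. The description (i)--(iii) gives $y'=y$, except possibly when $y$ is of kind (ii) and has no carry. In that case all rows of $y$ are equal, and $y'$ has a carry in at most one row. So $y'$ agrees with $y$ on an upper or a lower half-plane, and $y\in\orb{y'}\subseteq\orb{x}$.
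\end{proof}

\begin{proposition}\label{proposition.sequence}
The sets $Y_0,Y_1,\dots,Y_\infty$ are distinct shifts which form an open subset of $\Sh^2$, and $Y_n\to Y_\infty$.
\end{proposition}

\begin{proof}
Let $\mathcal U$ be the set of subsystems of $C$ which use the tile from $W$ to $L$ and some tile from $L$ to another state. Whether a shift belongs to $\mathcal U$ depends only on its $1$-blocks, so $\mathcal U$ is open. It contains $Y_n$ for every finite $n$.

Let $Y\in\mathcal U$. We claim that $Y$ contains $x_\infty$ and a counter without wall. If $Y$ has no counter with a wall, this follows from the definition of $\mathcal U$. Otherwise $Y$ contains $x_k$ for all large $k$ by Lemma~\ref{lemma.wall}, and the limits of $x_k$ and of $\sigma^{(k,0)}(x_k)$ are as required. It follows that $Y$ contains the all-wall tiling and, by Lemma~\ref{lemma.nowall}, every tiling without wall. Thus $Y_\infty\subseteq Y$.

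By Lemma~\ref{lemma.wall} we now have
\begin{equation}\label{eq.chain}
Y_n=Y_\infty\cup\bigcup_{n\le k<\infty}\mathcal O(x_k),
\end{equation}
these shifts strictly decrease, and every element of $\mathcal U$ is one of them or $Y_\infty$. Finally $Y_\infty=\bigcap_nY_n$ is a shift, and it belongs to $\mathcal U$ by the claim. By compactness, a block which appears in every $Y_n$ appears in $Y_\infty$. There are finitely many blocks of each size, so $Y_n\to Y_\infty$ by~\eqref{eq.metric}.
\end{proof}

\begin{remark}
In particular, $C=Y_0$ is an isolated shift with infinitely many subsystems. An example with this property, based on the Robinson shift, is outlined in~\cite{GN}. Moreover, a proper subsystem of $Y_n$ avoids $\mathcal O(x_n)$, so by~\eqref{eq.chain} the only maximal subsystem of $Y_n$ is $Y_{n+1}$. Whether such a chain exists below a shift of finite type is asked in the last section of~\cite{GN}.
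\end{remark}

\subsection{The rank is infinite}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Extend each two-dimensional configuration to $\Z^d$ by making it constant in the other directions. By~\eqref{eq.metric}, this embeds $\Sh^2$ isometrically in $\Sh^d$. The image is defined by a condition on $1$-blocks, so it is open. By Proposition~\ref{proposition.sequence}, $\Sh^d$ has an open subset homeomorphic to $\N\cup\{\infty\}$, made of shifts on one alphabet.

Fix $k\ge1$ and take $k$ disjoint copies $\A_1,\dots,\A_k$ of this alphabet. Consider the map $(X_1,\dots,X_k)\mapsto X_1\cup\dots\cup X_k$, where $X_i$ is any shift on $\A_i$. By~\eqref{eq.metric} it is an isometry for the maximum metric. Its image consists of the shifts on $\bigcup_i\A_i$ which use every $\A_i$ and in which adjacent symbols always lie in the same $\A_i$. This is again a condition on $1$-blocks, so the image is open.

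Hence $\Sh^d$ has an open subset $\mathcal V$ homeomorphic to $(\N\cup\{\infty\})^k$. The set $\mathcal V^{(j)}$ corresponds to the points with at least $j$ infinite coordinates, so $\mathcal V^{(k)}$ is a single point and $\mathcal V^{(k+1)}$ is empty. Since $\mathcal V$ is open, $\mathcal V^{(j)}=\mathcal V\cap(\Sh^d)^{(j)}$ for all $j$. Therefore $(\Sh^d)^{(k+1)}\ne(\Sh^d)^{(k)}$ for every $k\ge1$, and the rank is infinite.
\end{proof}

\section{Open questions}\label{section.questions}

It is conjectured in~\cite{GN} that the rank in Theorem~\ref{thm:C} is exactly $\omega$. Our argument does not decide this, but it suggests the following.

\begin{question}
Which countable compact spaces are homeomorphic to open subsets of $\Sh^2$?
\end{question}

An open copy of the ordinal $\omega^\omega+1$ would refute the conjecture.

\end{document}
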